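\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Jacobian determinants and residual intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J:I$ be a zero-dimensional residual intersection in a power series ring of characteristic zero, where $I$ has dimension $t$ and satisfies the standard hypotheses on depths and local numbers of generators. We determine exactly when the Jacobian determinant $\Delta$ of the generators of $J$ generates the socle of the canonical module $I^{t+1}/JI^t$. To do so we show that $I^{t+1}:\Delta$ is a radical ideal and identify its components. The condition always holds for forms of equal degree, whether or not $I$ is radical, which answers a question of Eisenbud and Ulrich. We also find the precise range of validity of the socle conjecture of van Straten and Warmt.
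\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $R=k[[x_1,\dots,x_d]]$, with maximal ideal $\m$. To elements $a_1,\dots,a_d\in\m$ one associates the ideal $J=(a_1,\dots,a_d)$ and the \emph{Jacobian determinant}
\[
\Delta=\det(\partial a_i/\partial x_j).
\]
A classical theorem of residue theory says that if $J$ has codimension $d$, then $\Delta$ generates the socle of $R/J$, see \cite{SS}. In this paper we determine what becomes of this theorem when the zero set of $J$ has excess dimension.

Let $I\supset J$ be an ideal of codimension $g$ such that $K=J:I$ is $\m$-primary, and put $t=d-g$. One calls $K$ a \emph{$d$-residual intersection} of $I$. Following Eisenbud and Ulrich, \cite{EU}, we say that $I$ satisfies the \emph{Standard Hypothesis} if
\begin{equation}\label{standard}
\begin{aligned}
\mu(I_P)&\le \codim P &&\text{for all primes $P\supset I$ with $P\ne\m$},\\
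\depth R/I^j&\ge t-j+1 &&\text{for $1\le j\le t$}.
\end{aligned}
\end{equation}
Here $\mu$ denotes the minimal number of generators. The second condition follows from the first if, for instance, $I$ is in the linkage class of a complete intersection. Under \eqref{standard}, the canonical module of $R/K$ is $I^{t+1}/JI^t$, \cite{HU,U}, so this module has a simple socle. The difficulty in extending the classical theorem is that $\Delta$ does not always belong to $I^{t+1}$.

Our first result is that it does in the equigenerated case.

\begin{thm}\label{thmforms}
Assume that $I$ satisfies the Standard Hypothesis and that $J:I$ is $\m$-primary. If $a_1,\dots,a_d$ are forms of the same degree, with respect to some positive weights of the variables, then $\Delta\in I^{t+1}$, and $\Delta$ generates the socle of $I^{t+1}/JI^t$.
\end{thm}

The corresponding statement for homogeneous ideals in a polynomial ring follows by completion.

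Theorem~\ref{thmforms} has the following history. For $t=1$ and $I$ radical, van Straten and Warmt conjectured that $\Delta$ always generates the socle of $I^2/JI$, \cite[Conjecture~7.1]{SW}. Eisenbud and Ulrich showed in \cite[Section~7]{EU} that this is false, even for the partial derivatives of a quasi-homogeneous polynomial, but that $\Delta$ generates the socle whenever it lies in $I^{t+1}$. For the standard grading, they proved Theorem~\ref{thmforms} when $I$ is principal, and also when $I$ is radical and
\begin{equation}\label{extra}
\mu(I_P)\le \codim P-1\quad\text{for all primes $P\supset I$ with $g<\codim P<d$}.
\end{equation}
In the introduction of \cite{EU} they leave open whether it is necessary that $I$ be radical. By Theorem~\ref{thmforms}, neither this assumption nor \eqref{extra} is needed.

\smallskip

We deduce Theorem~\ref{thmforms} from a formula that holds without any homogeneity. Call a prime $P\supset I$, $P\neq\m$, \emph{critical} if $\mu(I_P)=\codim P$. There are finitely many critical primes, see Lemma~\ref{lmaS}, and if $t>0$ they include the minimal primes of $I$. Let $P$ be critical of codimension $c$. Since $I_P=J_P$, we can number the $a_i$ so that $a_1,\dots,a_c$ generate $I_P$, and write
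\begin{equation}\label{eqB}
a_j=\sum_{l=1}^c B_{jl}a_l,\qquad B_{jl}\in R_P,\quad j=c+1,\dots,d.
\end{equation}
The $B_{jl}$ are unique modulo $P$. Let $\Omega$ be the free module on $dx_1,\dots,dx_d$, let $\Omega^p=\bigwedge^p\Omega$, and, with new variables $y_1,\dots,y_c$, put
\begin{equation}\label{eqbeta}
\beta_P=\bigwedge_{j=c+1}^d\Big(\sum_{l=1}^c y_l\,dB_{jl}\Big).
\end{equation}
We say that $P$ is \emph{dominant} if the restriction of $\beta_P$ to $V(P)$ is a nonzero polynomial in $y$. This means that
\begin{equation}\label{eqdominant}
dz_1\wedge\dots\wedge dz_c\wedge\beta_P\notin P\Omega^d_P[y],
\end{equation}
where $z_1,\dots,z_c$ generate $PR_P$. Geometrically, the critical primes correspond to the components of the exceptional divisor of the blow-up of $J$ that do not lie over the origin. Such a prime is dominant when the map $(a_1:\dots:a_d)$ from its component to $\mathbb P^{d-1}$ has generic rank $d-1$.

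\begin{thm}\label{thmmain}
Assume that $I$ satisfies the Standard Hypothesis and that $J:I$ is $\m$-primary. Then $\Delta\in I^t$, and
\begin{equation}\label{eqmain}
I^{t+1}:\Delta=\bigcap_{P\ \mathrm{dominant}}P.
\end{equation}
In particular, $\Delta\in I^{t+1}$ if and only if no critical prime is dominant. In that case $\Delta$ generates the socle of $I^{t+1}/JI^t$.
\end{thm}

Note that the right-hand side of \eqref{eqmain} is radical, however far $I$ is from being reduced. It may involve primes that are not associated to $I$, see Example~\ref{exembedded}.

\smallskip

The proofs are in Section~\ref{sectproofs}. Away from the origin, membership in a power of $I$ can be tested in finitely many one-dimensional rings, namely the local rings of the blow-up at the generic points of the exceptional divisor. These rings are themselves residual intersections of $I$, see Section~\ref{ssectblowup}. In each of them, $\Delta$ factors as a power of the equation of the exceptional divisor, times the fundamental class of that divisor, times $\beta_P$. The divisor is in general not reduced. We compute its fundamental class by Lejeune-Jalabert's formula, \cite{LJ}, as the product of the differentials of the maps in a free resolution. This class only depends on the reduced divisor and a multiplicity, which is why a radical ideal appears in \eqref{eqmain}. One more application of the same formula takes care of the origin.

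\smallskip

When $t=1$ the criterion is particularly simple, and it says exactly when the conjecture of van Straten and Warmt holds. Their main interest was in the case (b) below, where $\Delta$ is a Hessian.

\begin{thm}\label{thmcurve}
Let $k$ be algebraically closed. Assume that $J$ has dimension one, that its unmixed part $I$ is generically a complete intersection, and that $I\ne J$.
\begin{enumerate}
\item[(a)] The determinant $\Delta$ lies in $I^2$ and generates the socle of $I^2/JI$ if and only if, for each minimal prime $P$ of $I$, some nontrivial $k$-linear combination of $a_1,\dots,a_d$ lies in $PI_P$.
\item[(b)] If $a_i=\partial f/\partial x_i$ for some $f\in R$, and $I$ is radical, then $I^2:\Delta$ is the ideal of the union of those branches of $V(I)$ that are not straight lines. Thus the Hessian of $f$ generates the socle of $I^2/JI$ if and only if $V(I)$ is a union of lines.
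\end{enumerate}
\end{thm}

Section~\ref{sectexamples} contains examples. In Section~\ref{secteu} we compare our arguments with those in \cite{EU}.

\section{Preliminaries}\label{sectprel}

In this section and in Section~\ref{ssectcanonical}, $(A,\n)$ is a regular local ring of dimension $n$ that contains $\mathbb Q$, and $z_1,\dots,z_n$ are generators of $\n$.

\subsection{Residual intersections}\label{ssectresidual}

Let $I\subset A$ have codimension $g\ge1$ and let $s\ge g$. An \emph{$s$-residual intersection} of $I$ is a proper ideal $K=J:I$ of codimension at least $s$, where $J\subset I$ is generated by $s$ elements. It is \emph{geometric} if $\codim(I+K)\ge s+1$.

The ideal $I$ satisfies the \emph{Standard Hypothesis with respect to $s$} if $\mu(I_P)\le\codim P$ for all primes $P\supset I$ of codimension less than $s$, and
\[
\depth A/I^j\ge n-g-j+1
\]
for $1\le j\le s-g$. It satisfies the \emph{Strong Hypothesis} if this inequality also holds for $j=s-g+1$. So \eqref{standard} is the Standard Hypothesis with respect to $d$, and for $t\geq1$ it implies the Strong Hypothesis with respect to $d-1$.

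We will use the following results of Ulrich, \cite{U}. In this form they are collected in \cite[Lemma~1.1, Theorem~3.1 and Proposition~3.3]{EU}.

\begin{prop}\label{propU}
Let $K=J:I$ be an $s$-residual intersection, and assume that $I$ satisfies the Standard Hypothesis with respect to $s$. Let $a_1,\dots,a_s$ be general generators of $J$, and put
\[
J_u=(a_1,\dots,a_u),\qquad K_u=J_u:I,\qquad A_u=A/K_u.
\]
For $0\le u<s$ and $1\le j\le s-g+1$ the following hold.
\begin{enumerate}
\item[(i)] The ring $A_u$ is Cohen-Macaulay of dimension $n-u$, and $a_{u+1}$ is a nonzerodivisor on it. If $u<g$, then $K_u=J_u$. If $u\ge g$, then $K_u$ is a geometric $u$-residual intersection.
\item[(ii)] $K_u\cap I^j=J_uI^{j-1}$.
\item[(iii)] $\depth A/J_uI^{j-1}\ge\min\{n-u,\,n-g-j+2\}$.
\end{enumerate}
If $I$ satisfies the Strong Hypothesis, then moreover
\begin{enumerate}
\item[(iv)] $\depth I^j/J_uI^{j-1}\ge\min\{n-u,\,n-g-j+2\}$, and
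\item[(v)] $A/K$ is Cohen-Macaulay of dimension $n-s$.
\end{enumerate}
\end{prop}

\subsection{Differentials of free complexes}\label{ssectdiff}

Let $\Omega$ be a free $A$-module of finite rank, let $d:A\to\Omega$ be a derivation, and write $\Omega^p=\bigwedge^p\Omega$. All free modules will be equipped with bases. If $(F,\varphi)$ is a complex of free modules, with $\varphi_i:F_i\to F_{i-1}$, then $d\varphi_i$ is obtained by applying $d$ to the entries of $\varphi_i$. The product $d\varphi_1\cdots d\varphi_p$ is a matrix with entries in $\Omega^p$. For the Koszul complex of $a_1,\dots,a_p$ it is
\begin{equation}\label{eqkoszul}
d\varphi_1\cdots d\varphi_p=\pm p!\,da_1\wedge\dots\wedge da_p.
\end{equation}

The next lemma is \cite[Lemma~4.4]{LW}, written in terms of matrices.

\begin{lma}\label{lmamove}
If $b:(F,\varphi)\to(F',\psi)$ is a morphism of complexes and $p\geq1$, then there are matrices $\alpha,\alpha'$ with entries in $\Omega^p$ such that
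\[
d\psi_1\cdots d\psi_p\,b_p=b_0\,d\varphi_1\cdots d\varphi_p+\psi_1\alpha+\alpha'\varphi_p.
\]
\end{lma}

\begin{proof}
Differentiating $\psi_ib_i=b_{i-1}\varphi_i$ gives
\[
d\psi_i\,b_i=b_{i-1}d\varphi_i+db_{i-1}\varphi_i-\psi_i\,db_i.
\]
Apply this for $i=p,\dots,1$. In the error terms, a factor $\varphi_i$ can be moved to the right end, since $\varphi_i\,d\varphi_{i+1}=-d\varphi_i\,\varphi_{i+1}$. In the same way, a factor $\psi_i$ can be moved to the left end.
\end{proof}

\subsection{The fundamental class of an Artinian ring}\label{ssectfund}

Let $C$ be a Cohen-Macaulay quotient of $A$ of codimension $p$, and let $(F,\varphi)$ be a free resolution of $C$ of length $p$ with $F_0=A$. The canonical module of $C$ is $\omega_C=\Ext^p(C,A)=\coker\varphi_p^*$. We let
\[
\xi_C=[d\varphi_1\cdots d\varphi_p]\in\omega_C\otimes\Omega^p.
\]
For $p=0$ this means that $\xi_A=1$. Up to the factor $\pm p!$, this is the fundamental class of $C$, by a theorem of Lejeune-Jalabert, \cite{LJ}; see also \cite{ALJ}. L\"ark\"ang and Wulcan proved a version for residue currents, which gives the fundamental cycle, \cite[Theorem~1.2]{LW}. We need the following consequence for an arbitrary derivation, and therefore include a proof. Its main step is the algebraic counterpart of \cite[Lemma~4.1]{LW}.

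\begin{prop}\label{propfund}
Let $C\ne0$ be an Artinian quotient of $A$, where $n\geq1$, and let $\beta\in\Omega^q$. Then $\n\xi_C=0$. Moreover, $\xi_C\wedge\beta=0$ if and only if
\[
dz_1\wedge\dots\wedge dz_n\wedge\beta\in\n\Omega^{n+q}.
\]
\end{prop}

\begin{proof}
Let $E=H^n_\n(A)$, which is the injective hull of $A/\n$. Let $M$ be any module of finite length, with a free resolution $(F,\varphi)$ of length $n$. Tensoring $F$ with the \v Cech complex of $z_1,\dots,z_n$ gives a natural isomorphism
\[
M\cong H_n(F\otimes E)=\ker(\varphi_n\otimes E).
\]
Let $\rho_F:F_0\to F_n\otimes E$ be its composition with $F_0\to M$. Then
\begin{equation}\label{eqrho}
\rho_F\varphi_1=0,\qquad\varphi_n\rho_F=0,\qquad b_n\rho_F=\rho_{F'}b_0
\end{equation}
for every morphism $b:F\to F'$ of such resolutions. Put
\[
T(F)=\tr(d\varphi_1\cdots d\varphi_n\,\rho_F)\in\Omega^n\otimes E.
\]

We claim that $T(F)$ only depends on $M$. Let $(F',\psi)$ be another resolution of $M$ of length $n$, and let $b:F\to F'$ and $b':F'\to F$ lift the identity. Then $\rho_{F'}b_0b_0'=\rho_{F'}$ and $\rho_Fb_0'b_0=\rho_F$. By \eqref{eqrho} and Lemma~\ref{lmamove},
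\[
T(F')=\tr(b_0'\,d\psi_1\cdots d\psi_n\,b_n\rho_F)
=T(F)+\tr(b_0'\psi_1\alpha\rho_F)+\tr(b_0'\alpha'\varphi_n\rho_F).
\]
The last term vanishes by \eqref{eqrho}. So does the middle one, since $b_0'\psi_1=\varphi_1b_1'$ and the trace is cyclic. This proves the claim.

Given an exact sequence $0\to M'\to M\to M''\to0$, we can resolve $M$ by an extension of resolutions of $M'$ and $M''$. The matrices $\varphi_i$ are then block triangular, and by \eqref{eqrho} so is $\rho_F$. Hence $T$ is additive. Using \eqref{eqkoszul} for $A/\n$, we get
\begin{equation}\label{eqlength}
T(F)=n!\,\operatorname{length}(M)\,dz_1\wedge\dots\wedge dz_n\otimes\sigma,
\end{equation}
where $\sigma$ is a generator of the socle of $E$.

Now let $M=C$ and $F_0=A$. The module $\ker(\varphi_n\otimes E)=\Hom(\omega_C,E)$ is generated by $\rho_F(1)$. Since homomorphisms to $E$ separate the elements of $\omega_C$, the map $\rho_F(1):\omega_C\to E$ is injective. It sends $\xi_C$ to $T(F)$, so both assertions follow from \eqref{eqlength}.
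\end{proof}

\section{Residual curves}\label{sectcurves}

\subsection{The canonical module as an ideal}\label{ssectcanonical}

Let $C=A/K$ be Cohen-Macaulay of codimension $s$, with a resolution $(F,\varphi)$ as in Section~\ref{ssectfund}, and let $a_1,\dots,a_s\in K$. Choose a morphism $b$ from the Koszul complex of $a_1,\dots,a_s$ to $F$ with $b_0=1$. The transpose of $b_s$ induces a map
\[
\theta:\omega_C\to A/(a_1,\dots,a_s)\to C,
\]
which is independent of $b$. By Lemma~\ref{lmamove} and \eqref{eqkoszul},
\begin{equation}\label{eqtheta}
\theta(\xi_C)=\pm s!\,da_1\wedge\dots\wedge da_s\quad\text{in } C\otimes\Omega^s.
\end{equation}

The following lemma is a variant of \cite[Theorem~4.1]{EU}. It identifies the image of this particular map.

\begin{lma}\label{lmatheta}
Let $I\subset A$ have codimension $g$, let $J=(a_1,\dots,a_s)\subset I$, and let $K=J:I$. Assume that one of the following holds:
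\begin{enumerate}
\item[(a)] $s=g-1$ and $a_1,\dots,a_s$ is a regular sequence;
\item[(b)] $s\ge g$, the ideal $I$ satisfies the Strong Hypothesis with respect to $s$, and $K$ is a geometric $s$-residual intersection.
\end{enumerate}
Then $C=A/K$ is Cohen-Macaulay of codimension $s$, and $\theta$ is an isomorphism from $\omega_C$ onto $I^{s-g+1}C$.
\end{lma}

\begin{proof}
In case (a) we have $K=J$, and we can take $b$ to be the identity.

Consider case (b). Changing the generators of $J$ by an invertible matrix multiplies $\theta$ by a unit, so we may assume that they are general. We use the notation of Proposition~\ref{propU}. All the rings $A_u$, $u\le s$, are Cohen-Macaulay. Let $\omega_u$ be the canonical module of $A_u$, and let $\theta_u:\omega_u\to A_u$ be the map defined by $a_1,\dots,a_u$. At a minimal prime of $K_u$ the ideal $I$ is the unit ideal, so there $K_u=J_u$ and $\theta_u$ is an isomorphism. Since $\omega_u$ has no embedded primes, $\theta_u$ is injective.

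We show by induction that the image of $\theta_u$ is $I^{u-g+1}A_u$. For $u=g-1$ this is case (a). Let $g\le u\le s$, and put $j=u-g$ and $a=a_u$. Tensoring a resolution of $A_{u-1}$ with the Koszul complex of $a$ identifies the canonical module of $A_{u-1}/(a)$ with $\omega_{u-1}/a\omega_{u-1}$. The surjection $A_{u-1}/(a)\to A_u$ identifies $\omega_u$ with the submodule annihilated by $K_u$. Under these identifications, $\theta_u$ is induced by $\pm\theta_{u-1}$. By the induction hypothesis, the image of $\theta_u$ is therefore the image in $A_u$ of
\[
N=\{w\in I^jA_{u-1} : K_uw\subset aI^jA_{u-1}\}.
\]
Since $K_uI\subset J_u$, the module $N$ contains $I^{j+1}A_{u-1}$.

For the opposite inclusion, let $M=I^jA_{u-1}/I^{j+1}A_{u-1}$. The module $I^jA_{u-1}\cong\omega_{u-1}$ has depth $n-u+1$. By Proposition~\ref{propU}(ii) and (iv), the module $I^{j+1}A_{u-1}\cong I^{j+1}/J_{u-1}I^j$ has depth at least $n-u+1$. Thus $\depth M\ge n-u$, and every associated prime of $M$ has codimension at most $u$. The image of $N$ in $M$ is annihilated by $I+K_u$, which has codimension at least $u+1$. Hence this image is zero.
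\end{proof}

When $C$ is a curve, we can combine this with Proposition~\ref{propfund}.

\begin{prop}\label{propcurve}
In the situation of Lemma~\ref{lmatheta}, assume that $s=n-1$, and put $\cc=I^{n-g}C$. Let $a\in\n$ be a nonzerodivisor on $C$, let $\beta\in\Omega^q$, and let $\gamma$ be the image of
\[
da_1\wedge\dots\wedge da_{n-1}\wedge da\wedge\beta
\]
in $C\otimes\Omega^{n+q}$. Then
\[
\gamma\in\cc\otimes\Omega^{n+q}\qquad\text{and}\qquad\n\gamma\subset a\cc\otimes\Omega^{n+q}.
\]
Moreover, $\gamma\in a\cc\otimes\Omega^{n+q}$ if and only if $dz_1\wedge\dots\wedge dz_n\wedge\beta\in\n\Omega^{n+q}$.
\end{prop}

\begin{proof}
The Artinian ring $C/aC$ has a resolution with terms $F_i\oplus F_{i-1}$ and maps
\[
\psi_i=\begin{bmatrix}\varphi_i&(-1)^{i-1}a\\0&\varphi_{i-1}\end{bmatrix}.
\]
It identifies $\omega_{C/aC}$ with $\omega_C/a\omega_C$, and
\[
d\psi_1\cdots d\psi_n=\sum_{i=1}^n(-1)^{i-1}d\varphi_1\cdots d\varphi_{i-1}\,da\,d\varphi_i\cdots d\varphi_{n-1}
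=n\,da\wedge d\varphi_1\cdots d\varphi_{n-1}.
\]
So $\xi_{C/aC}$ is the class of $\pm n\,\xi_C\wedge da$. By \eqref{eqtheta},
\[
\theta(\xi_C\wedge da\wedge\beta)=\pm(n-1)!\,\gamma.
\]
By Lemma~\ref{lmatheta}, $\theta$ has image $\cc$ and induces an isomorphism $\omega_C/a\omega_C\cong\cc/a\cc$. The result now follows from Proposition~\ref{propfund}, applied to $C/aC$.
\end{proof}

\subsection{The local rings of the blow-up}\label{ssectblowup}

We return to the ring $R$ and to ideals $J\subset I$ as in Theorem~\ref{thmmain}. Let $G=\gr_I(R)$.

Let $P$ be a critical prime of codimension $c$, and number the $a_i$ so that $a_1,\dots,a_c$ generate $I_P$. Let $A$ be the localization of $R_P[y_1,\dots,y_{c-1}]$ at the prime generated by $P$. It is a regular local ring of dimension $c$ with maximal ideal $PA$. Put
\begin{equation}\label{eqS}
a_l'=a_l-y_la_c,\qquad J'=(a_1',\dots,a_{c-1}')A,\qquad S_P=A/(J':IA).
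\end{equation}
Then $IS_P=a_cS_P$.

\begin{lma}\label{lmaS}
The ideals $J'\subset IA$ satisfy the hypotheses of Lemma~\ref{lmatheta} with $s=c-1$, and $a_c$ is a nonzerodivisor on $S_P$. The ideal $PG_P$ is a minimal prime of $G_P$, and $S_P$ is the localization of $R_P[I/a_c]$ at the prime generated by $P$. In particular, there are only finitely many critical primes.
\end{lma}

\begin{proof}
Since $P\neq\m$, we have $t\ge1$. Thus $R/I$ is Cohen-Macaulay, and $IA$ has codimension $g$. If $c=g$, then $a_1',\dots,a_{c-1}',a_c$ is a regular sequence, and we are in case (a) of Lemma~\ref{lmatheta}.

Assume that $c>g$. For $1\le j\le c-g$,
\[
\depth A/I^jA=\depth(R/I^j)_P\ge\depth R/I^j-\dim R/P\ge c-g-j+1.
\]
The condition on the numbers of generators also passes to $A$, so $IA$ satisfies the Strong Hypothesis with respect to $c-1$. The ideal $L=J':IA$ is proper, since $\mu(IA)=c$. Let $Q'\supset L$ be a prime of $A$, and let $Q=Q'\cap R$.

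If $I\not\subset Q$, then $a_c\notin Q$. After inverting $a_c$, the prime $Q'$ contains the $c-1$ elements $y_l-a_l/a_c$, so $\codim Q'\ge c-1$.

If $I\subset Q$, then $(IA/J')\otimes\kappa(Q')\ne0$ implies that there is a linear form on $I\otimes\kappa(Q')$ that sends $(a_1,\dots,a_c)$ to $(y_1,\dots,y_{c-1},1)$. Modulo $Q'$, the latter vector therefore satisfies all linear relations among $a_1,\dots,a_c$ in $I\otimes\kappa(Q)$. These relations define an affine subspace of codimension $c-\mu(I_Q)$ in the affine space over $\kappa(Q)$ with coordinates $y_1,\dots,y_{c-1}$. Hence, by \eqref{standard},
\[
\codim Q'\ge\codim Q+c-\mu(I_Q)\ge c.
\]
It follows that $L$ is a geometric $(c-1)$-residual intersection.

In both cases $S_P$ is Cohen-Macaulay of dimension one, and $S_P/a_cS_P$ is Artinian. So $a_c$ is a nonzerodivisor on $S_P$, and $J':IA=J':a_c^\infty$. Now
\[
R_P[I/a_c]=R_P[y_1,\dots,y_{c-1}]\big/\big((a_1',\dots,a_{c-1}'):a_c^\infty\big).
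\]
Since $S_P\ne0$, the ideal on the right is contained in the one generated by $P$, and $S_P$ is the asserted localization. It also follows that $G_P/PG_P$ is a polynomial ring in $c$ variables over $\kappa(P)$. As $\dim G_P=c$, the prime $PG_P$ is minimal.
\end{proof}

The next lemma is known from the theory of $d$-sequences, cf.\ \cite{H,HSV}. We derive it from Proposition~\ref{propU}.

\begin{lma}\label{lmaCM}
If $Q\supset I$ is a prime different from $\m$, then $G_Q$ is Cohen-Macaulay.
\end{lma}

\begin{proof}
Take general generators $a_1,\dots,a_d$ of $J$ as in Proposition~\ref{propU}, and localize everything at $Q$. Put $n=\codim Q$, and let $m$ be the smallest index for which $J_m=I$. For $u<m$ the ring $A_u=R_Q/K_u$ is nonzero and Cohen-Macaulay of dimension $n-u$.

We first show that
\begin{equation}\label{eqVV}
J_u\cap I^j=J_uI^{j-1}\qquad\text{for $u\le m$ and all $j\ge1$}.
\end{equation}
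This is clear if $j=1$ or $u=m$. We use induction on $j$ and descending induction on $u$. An element $r\in J_u\cap I^j$ lies in $J_{u+1}I^{j-1}$, so $r=r'+a_{u+1}r''$ with $r'\in J_uI^{j-1}$ and $r''\in I^{j-1}$. Since $a_{u+1}$ is a nonzerodivisor on $A_u$, we have $r''\in K_u\cap I=J_u$. Hence $r''\in J_u\cap I^{j-1}=J_uI^{j-2}$, which proves \eqref{eqVV}.

Next we show by descending induction on $u<m$ that $\gr_I(A_u)$ is Cohen-Macaulay. The case $u=0$ is the lemma. For $u=m-1$ the statement holds because $IA_u$ is generated by a nonzerodivisor. Let $u<m-1$ and $a=a_{u+1}$. Since $(K_u+(a))\cap I=J_{u+1}$, \eqref{eqVV} gives
\[
aA_u\cap I^jA_u=aI^{j-1}A_u\qquad\text{for all $j\geq1$}.
\]
By the criterion of Valabrega and Valla, \cite{VV}, the leading form of $a$ is a nonzerodivisor on $\gr_I(A_u)$, with quotient $\gr_I(A_u/(a))$.

Let $N$ be the kernel of $A_u/(a)\to A_{u+1}$. Both rings are Cohen-Macaulay of dimension $n-u-1$, so $\depth N\ge n-u-1$. Since $K_{u+1}\cap I=J_{u+1}$, the ideal $N$ meets the image of $I$ in zero. We get an exact sequence
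\[
0\to N\to\gr_I(A_u/(a))\to\gr_I(A_{u+1})\to0,
\]
with $N$ in degree zero. By induction the middle term is Cohen-Macaulay, and hence so is $\gr_I(A_u)$.
\end{proof}

\begin{lma}\label{lmatest}
Let $r\in R$ and $j\ge0$. If $r\in I^jS_P$ for every critical prime $P$, then $\m^Nr\subset I^j$ for some $N$.
\end{lma}

\begin{proof}
Otherwise there is a prime $Q\supset I$, $Q\ne\m$, such that $r\in I_Q^i\setminus I_Q^{i+1}$ for some $i<j$. By Lemma~\ref{lmaCM}, the class $r^*$ of $r$ in degree $i$ of $G_Q$ is nonzero in the localization at some minimal prime $\mathfrak p$. Let $P\subset Q$ be the prime of $R$ below $\mathfrak p$, and let $c=\codim P$. The ring $G_P$ is equidimensional of dimension $c$, again by Lemma~\ref{lmaCM}. Therefore
\[
c=\dim G_P/\mathfrak pG_P\le\dim G_P/PG_P\le\mu(I_P)\le c.
\]
So $P$ is critical, and $\mathfrak pG_P=PG_P$ by Lemma~\ref{lmaS}.

By the same lemma, $S_P/a_cS_P$ is the degree zero part of the homogeneous localization of $G_P$ at this prime. The class of $r/a_c^i$ in it is $r^*/(a_c^*)^i$, which is nonzero. Hence $r\notin a_c^{i+1}S_P=I^{i+1}S_P$, contrary to the assumption.
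\end{proof}

\section{Proofs of Theorems~\ref{thmforms}, \ref{thmmain} and \ref{thmcurve}}\label{sectproofs}

We begin by computing $\Delta$ in the rings $S_P$.

\begin{lma}\label{lmalocal}
Let $P$ be a critical prime. Then $\Delta\in I^tS_P$ and $P\Delta\subset I^{t+1}S_P$. Moreover, $\Delta\in I^{t+1}S_P$ if and only if $P$ is not dominant.
\end{lma}

Since $S_P$ is a local ring of the blow-up of $I$, the lemma shows in particular that dominance does not depend on the numbering of the $a_i$.

\begin{proof}
We use the notation of \eqref{eqB} and \eqref{eqS}. Extend $d$ to a derivation $A\to A\otimes\Omega$ by $dy_l=0$, and put $y_c=1$. Differentiating \eqref{eqB} gives
\[
\Delta\,dx_1\wedge\dots\wedge dx_d
=\pm da_1\wedge\dots\wedge da_c\wedge\bigwedge_{j=c+1}^d\Big(\sum_{l=1}^ca_l\,dB_{jl}\Big),
\]
since the terms $B_{jl}\,da_l$ are annihilated by $da_1\wedge\dots\wedge da_c$. Moreover,
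\[
da_1\wedge\dots\wedge da_c=da_1'\wedge\dots\wedge da_{c-1}'\wedge da_c,
\]
and $a_l=y_la_c$ in $S_P$. Hence, in $S_P\otimes\Omega^d$,
\begin{equation}\label{eqfactor}
\Delta\,dx_1\wedge\dots\wedge dx_d
=\pm a_c^{d-c}\,da_1'\wedge\dots\wedge da_{c-1}'\wedge da_c\wedge\beta_P.
\end{equation}

By Lemma~\ref{lmaS} we can apply Proposition~\ref{propcurve} with $n=c$, $C=S_P$, $a=a_c$ and $\beta=\beta_P$. Here $\cc=a_c^{c-g}S_P$, so $a_c^{d-c}\cc=I^tS_P$. The first two assertions now follow from \eqref{eqfactor}. Since $a_c$ is a nonzerodivisor on $S_P$, we also get that $\Delta\in I^{t+1}S_P$ if and only if
\[
dz_1\wedge\dots\wedge dz_c\wedge\beta_P\in PA\otimes\Omega^d.
\]
As $\beta_P$ is homogeneous in $y_1,\dots,y_c$, nothing is lost by setting $y_c=1$. So this condition is the negation of \eqref{eqdominant}.
\end{proof}

The next lemma shows that there is no further obstruction at the origin.

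\begin{lma}\label{lmaorigin}
There is an element $v\in I^{t+1}$ that generates the socle of $I^{t+1}/JI^t$ and has the following property: if $r\in R$ and $\m^Nr\Delta\subset I^{t+1}$ for some $N$, then $r(\Delta-v)\in JI^t$.
\end{lma}

\begin{proof}
Replacing $a_1,\dots,a_d$ by general $k$-linear combinations multiplies $\Delta$ by a nonzero constant. We may thus use Proposition~\ref{propU} with $A=R$ and $s=d$. Let $C=R/K_{d-1}$, $a=a_d$ and $\cc=I^tC$. By parts (ii) and (iii),
\begin{equation}\label{eqlast}
K_{d-1}\cap I^{t+1}=J_{d-1}I^t\qquad\text{and}\qquad\depth R/J_{d-1}I^t\ge1.
\end{equation}

Lemma~\ref{lmatheta} applies to $J_{d-1}\subset I$, and shows that $\cc\cong\omega_C$. Hence $\cc/a\cc$ is the canonical module of an Artinian local ring, and has a simple socle. By Proposition~\ref{propcurve} with $\beta=1$, the image of $\Delta$ in $C$ lies in $\cc$ and generates this socle.

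The submodule $I\cc/a\cc$ is nonzero. Indeed, $\Hom_C(\cc,\cc)=C$, so $I\cc=a\cc$ would imply $IC=aC$. Then $I=(K_{d-1}+(a))\cap I=J$, whereas $J:I$ is a proper ideal. Consequently $I\cc/a\cc$ contains the socle of $\cc/a\cc$, and there is an element $v\in I^{t+1}$ with
\[
\Delta-v\in K_{d-1}.
\]
By \eqref{eqlast} we have $I\cc/a\cc\cong I^{t+1}/JI^t$, so $v$ generates the socle of this module.

Finally, if $\m^Nr\Delta\subset I^{t+1}$, then
\[
\m^Nr(\Delta-v)\subset K_{d-1}\cap I^{t+1}=J_{d-1}I^t.
\]
By the depth estimate in \eqref{eqlast}, $r(\Delta-v)\in J_{d-1}I^t\subset JI^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Lemmas~\ref{lmalocal} and \ref{lmatest}, $\m^N\Delta\subset I^t$ for some $N$. If $t\ge1$, then $\depth R/I^t\ge1$ by \eqref{standard}, so $\Delta\in I^t$. For $t=0$ this is trivial.

Let $r\Delta\in I^{t+1}$, and let $P$ be dominant. By Lemma~\ref{lmalocal}, $r$ is not a unit in $S_P$, so $r\in P$.

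Conversely, let $r$ belong to all dominant primes. By Lemma~\ref{lmalocal}, $r\Delta\in I^{t+1}S_P$ for every critical prime $P$, dominant or not. By Lemmas~\ref{lmatest} and \ref{lmaorigin},
\[
r\Delta\in rv+JI^t\subset I^{t+1}.
\]
This proves \eqref{eqmain}. If no prime is dominant we can take $r=1$. Then $\Delta\equiv v$ modulo $JI^t$, so $\Delta$ generates the socle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmforms}]
Let $X=\sum w_ix_i\,\partial/\partial x_i$ be the Euler field of the weights, so that $X(a_i)=\delta a_i$ for all $i$, where $\delta$ is the common degree. Let $P$ be a critical prime. By Theorem~\ref{thmmain} it suffices to show that $P$ is not dominant.

Since $X$ preserves $I_P=J_P$, it induces a derivation of $G_P$. A derivation of a Noetherian $\mathbb Q$-algebra preserves each minimal prime, see \cite{Se}. So Lemma~\ref{lmaS} gives $X(z_i)\in PR_P$ for all $i$. Applying $X$ to \eqref{eqB} gives
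\[
\sum_{l=1}^cX(B_{jl})\,a_l=0.
\]
As $a_1,\dots,a_c$ generate $I_P$ minimally, $X(B_{jl})\in PR_P$ for all $j$ and $l$.

Thus the contraction of the $d$-form $dz_1\wedge\dots\wedge dz_c\wedge\beta_P$ with $X$ vanishes modulo $P$. Since $P\ne\m$, the field $X$ is nonzero modulo $P$, and so the form itself vanishes modulo $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcurve}]
If $d=1$, then $J=I=0$, which is excluded, so $d\ge2$. The ring $R/I$ is Cohen-Macaulay of dimension one, so \eqref{standard} holds with $t=1$. Also $J:I$ is $\m$-primary, since $I/J$ is nonzero of finite length. The critical primes are the minimal primes of $I$.

Let $P$ be one of them, and let $x(\tau)$ be a primitive parametrization of its branch, so that $\kappa(P)=k((\tau))$. By the Jacobian criterion, $dz_1,\dots,dz_{d-1}$ form a basis of the kernel of the pullback $\kappa(P)\otimes\Omega\to\kappa(P)\,d\tau$. Since $\beta_P=\sum_l y_l\,dB_{dl}$, it follows that $P$ fails to be dominant precisely when every $B_{dl}(x(\tau))$ has derivative zero, that is, belongs to $k$. The linear relations among $a_1,\dots,a_d$ in $I\otimes\kappa(P)$ are spanned by
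\[
(B_{d1},\dots,B_{d,d-1},-1).
\]
So $P$ fails to be dominant if and only if there is a nonzero relation with coefficients in $k$. Now (a) follows from Theorem~\ref{thmmain}.

In case (b) we have $I_P=PR_P$, and $d$ embeds $I\otimes\kappa(P)$ in $\kappa(P)\otimes\Omega$. The space of relations is therefore the kernel of the Hessian matrix of $f$ at $x(\tau)$. Differentiating the identities $a_i(x(\tau))=0$ shows that this one-dimensional kernel is spanned by $x'(\tau)$. It contains a nonzero constant vector if and only if the branch is a line. Thus (b) follows from Theorem~\ref{thmmain}.
\end{proof}

\section{Examples}\label{sectexamples}

We first give an instance of Theorem~\ref{thmforms} in which both additional assumptions of \cite{EU} fail.

\begin{ex}
Let $R=k[[x,y,z,w]]$ and $I=(x^2y^2,x^2z^2,y^2z^2)$. This is a perfect ideal of codimension $2$ that is generically a complete intersection, and $w$ is a nonzerodivisor modulo $I^2$. So $I$ satisfies \eqref{standard}. It is not radical, and \eqref{extra} fails at $P=(x,y,z)$. Let $a_1,\dots,a_4$ be general forms in $I$ of a fixed degree $\delta\ge5$. Then $J:I$ is $\m$-primary by \cite[Lemma~1.1]{EU}, and hence $\Delta$ generates the socle of $I^3/JI^2$.
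\end{ex}

Next we check Theorem~\ref{thmcurve}(b) for a branch that is not a line.

\begin{ex}
Let $R=k[[x,y]]$, $h=y^2-x^3$ and $f=h^2$. Then $I=(h)$ and $J=h\cdot(x^2,y)$. The Hessian of $f$ is
\[
\Delta=-144\,xh^2-24\,x^4h.
\]
So $I^2:\Delta=(h)$, which is the ideal of the cusp.
\end{ex}

The last example shows that it is not enough to consider the minimal primes of $I$ in Theorem~\ref{thmmain}, even when $I$ is radical.

\begin{ex}\label{exembedded}
Let $R=k[[x,y,z,w]]$ and $I=(xy,xz,yz)$, so that $t=2$. Take
\[
a_1=xy-xz,\qquad a_2=xz-yz,\qquad a_3=wxy,\qquad a_4=xyz+\lambda w^2xy,
\]
where $\lambda\in k$. The ideal $J$ is independent of $\lambda$, and $J:I=\m$. The critical primes are the three minimal primes of $I$ and $P=(x,y,z)$.

At each minimal prime, $a_1$ and $a_2$ generate $I$, and the restrictions of the $B_{jl}$ are functions of $w$ alone. So the $2$-form \eqref{eqbeta} restricts to zero, and the prime is not dominant. At $P$ we have $a_4=(\lambda w+z/w)a_3$, so $P$ is dominant if and only if $\lambda\ne0$.

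A direct computation gives
\[
\Delta=x^2y^2z(x+y+z)-2\lambda w^2x^2y^2z.
\]
The first term lies in $I^3$. It is congruent to $3(xy)^3$ modulo $JI^2$, so it generates $I^3/JI^2\cong k$. Since $I^3:w^2x^2y^2z=P$, we get $I^3:\Delta=P$ for $\lambda\ne0$, in accordance with \eqref{eqmain}.
\end{ex}

\section{Relation to the results of Eisenbud and Ulrich}\label{secteu}

Eisenbud and Ulrich showed that, under suitable hypotheses, the Dedekind complementary module of a reduced $s$-residual intersection $C$ is $I^{s-g+1}C$ divided by a Jacobian minor of $J$. From this they deduced that the socle of $I^{t+1}/JI^t$ is always generated by an element of the form $\Delta+p$, with $p$ in the ideal of $d-1$ general elements of $J$, see \cite[Section~7]{EU}. Lemma~\ref{lmatheta} together with \eqref{eqtheta} plays the role of their formula for rings that need not be reduced. Lemma~\ref{lmaorigin} is essentially their socle theorem combined with a depth estimate, and we included its proof to keep the argument complete.

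The new part is the analysis away from the origin. For forms of equal degree, \cite{EU} shows that $\Delta$ lies in the symbolic power $I^{(t+1)}$ when $I$ is radical, and \eqref{extra} says precisely that the minimal primes of $I$ are the only critical primes. Lemma~\ref{lmalocal} instead decides whether $\Delta$ lies in $I^{t+1}$ along every component of the exceptional divisor off the origin, for arbitrary generators. By Proposition~\ref{propfund}, the non-reduced structure of a component enters only through its multiplicity, which is invertible in $k$. So the answer depends only on the rank of the map from the reduced component to $\mathbb P^{d-1}$.

\begin{thebibliography}{HSV}

\bibitem[ALJ]{ALJ} B. Ang\'eniol and M. Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, Paris, 1989.

\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. \textbf{756} (2019), 183--226. Numbering as in arXiv:1309.2050.

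\bibitem[HSV]{HSV} J. Herzog, A. Simis, and W. V. Vasconcelos, \emph{Approximation complexes of blowing-up rings}, J. Algebra \textbf{74} (1982), 466--493.

\bibitem[H]{H} C. Huneke, \emph{The theory of $d$-sequences and powers of ideals}, Adv. Math. \textbf{46} (1982), 249--279.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{Residual intersections}, J. Reine Angew. Math. \textbf{390} (1988), 1--20.

\bibitem[LW]{LW} R. L\"ark\"ang and E. Wulcan, \emph{Residue currents and fundamental cycles}, Indiana Univ. Math. J. \textbf{67} (2018), 1085--1114.

\bibitem[LJ]{LJ} M. Lejeune-Jalabert, \emph{Remarque sur la classe fondamentale d'un cycle}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 801--804.

\bibitem[SS]{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

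\bibitem[SW]{SW} D. van Straten and T. Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections -- with an application to non-isolated real singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 249--268.

\bibitem[U]{U} B. Ulrich, \emph{Artin-Nagata properties and reductions of ideals}, Contemp. Math. \textbf{159} (1994), 373--400.

\bibitem[VV]{VV} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

\end{thebibliography}

\end{document}
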